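\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\vphi}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
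\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Self-absorbing Fra\"\i ss\'e limits without a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi proved that a unital Fra\"\i ss\'e limit with approximately inner half-flip is strongly self-absorbing, provided that its category has enough tensor products. We extend this theorem to $C^*$-algebras without a unit. We then show that the tensor products of Razak blocks, with all trace-preserving embeddings, form a Fra\"\i ss\'e category in which both $\W$ and $\W\otimes\W$ are limits of Fra\"\i ss\'e sequences. This solves a problem of Vignati. In the unital case we show that the half-flip hypothesis cannot be omitted, and reduce it to a condition in $KL$-theory.
\end{abstract}

\maketitle

\section{Introduction}
Following Toms and Winter \cite{TW}, a unital separable $C^*$-algebra $\D\not\cong\mathbb C$ is \emph{strongly self-absorbing} if the first factor embedding $\id_\D\otimes1_\D:\D\to\D\otimes\D$ is approximately unitarily equivalent to a $*$-isomorphism. The Jiang-Su algebra $\Z$ \cite{JS} is the basic example. Its stably projectionless relative is the Razak-Jacelon algebra $\W$, which was introduced in \cite{Jac} as a candidate for a nonunital strongly self-absorbing algebra. As $\W$ has no nonzero projection, it has no factor embeddings, and even the isomorphism $\W\cong\W\otimes\W$ remained open for several years. It follows from the classification theorem of Elliott, Gong, Lin and Niu \cite{EGLN}. Nawata \cite{Naw} found another proof, based on central sequence algebras and the stable uniqueness theorem of the same authors.

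Both algebras are Fra\"\i ss\'e limits: $\Z$ of prime dimension-drop algebras \cite{Eagle,Mas1} and $\W$ of Razak blocks \cite{JV}. Ghasemi \cite[Theorems 1.1 and 3.5]{Gh} connected this with self-absorption. He showed that if a category of unital separable $C^*$-algebras (weakly) dominates a ``$\otimes$-expansion'' of itself, and its (weak) Fra\"\i ss\'e limit has approximately inner half-flip, then the limit is strongly self-absorbing. This applies to $\Z$. It does not apply to $\W$, because the hypotheses and the conclusion all refer to the unit. Vignati \cite[Problem 3.27]{Vig} asked for a Fra\"\i ss\'e class which contains enough Razak blocks and their tensor products, and which has two generic sequences giving $\W$ and $\W\otimes\W$.

In this paper we remove the unit from Ghasemi's theorem. We work instead with a $*$-homomorphism $e:\D\to\U$ into a unital $C^*$-algebra. We say that $\D$ is \emph{strongly self-absorbing over $e$} if there is a $*$-isomorphism $\Phi:\D\to\D\otimes\D$ such that $(\id_\D\otimes e)\circ\Phi$ is approximately unitarily equivalent to $\id_\D\otimes1_\U$. The half-flip and the closure under tensor products have similar versions for $e$ (Definitions \ref{def-flip} and \ref{def-closed}).

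\begin{theorem}\label{thm-A}
Let $\KK$ be a category of separable $C^*$-algebras, not necessarily unital, with a weak Fra\"\i ss\'e limit $\D$. Suppose $\KK$ is $\otimes$-closed along a $*$-homomorphism $e:\D\to\U$ which has approximately inner half-flip. Then $\D$ is strongly self-absorbing over $e$. In particular, $\D\cong\D\otimes\D$.
\end{theorem}

Ghasemi's theorem is the case $\U=\D$ and $e=\id_\D$. The proof has two steps. The first shows that $\id_\D\otimes1_\U$ is invertible up to approximate unitary equivalence, by an argument close to those of \cite{TW,Gh}. The second shows the same for $\id_\D\otimes e$. The formal identities in the second step parallel those for open idempotents in a monoidal category \cite{BD}, and the homogeneity of $\D$ supplies the local inverses to which they are applied.

Let $\WW$ and $\ZZ$ be the categories of Razak blocks and of prime dimension-drop algebras, with faithful diffuse traces. Let $\WW^\otimes$ and $\ZZ^\otimes$ consist of the finite tensor products of their objects and \emph{all} trace-preserving $*$-embeddings between these.

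\begin{theorem}\label{thm-B}
Let $\BB$ be $\WW$ or $\ZZ$. Then $\BB^\otimes$ is a Fra\"\i ss\'e category. If $(\D_n)$ is a Fra\"\i ss\'e sequence of $\BB$, then $(\D_n^{\otimes k})$ is a Fra\"\i ss\'e sequence of $\BB^\otimes$ for every $k\geq1$. Moreover, $\W$ is strongly self-absorbing over a $*$-homomorphism into the universal UHF-algebra $\Q$.
\end{theorem}

For $\WW$ this solves Vignati's problem. For $\ZZ$ it gives, in this category, a positive answer to the question raised in \cite[Section 1]{Gh} of whether the tensor squares form a Fra\"\i ss\'e sequence rather than a weak one. Masumoto \cite{Mas2} observed that embeddings between tensor products need not be approximately diagonalizable, and \cite{Vig} suggests that amalgamation fails for the class of all of them. It does hold, because space-filling curves allow us to amalgamate over the interval. Amalgamation could also be obtained from the classification of embeddings (cf.\ \cite{CGSTW,EGLN}), but the proof below uses neither classification results nor $KK$-theory.

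Finally we examine the half-flip hypothesis in the original, unital setting. It cannot be omitted (Remark \ref{rem-example}), but it can be replaced by four of its standard consequences.

\begin{theorem}\label{thm-C}
Let $\D\not\cong\mathbb C$ be the weak Fra\"\i ss\'e limit of a category of unital separable $C^*$-algebras and unital $*$-homomorphisms which weakly dominates a $\otimes$-expansion of itself. Then $\D$ is strongly self-absorbing if and only if it is simple, nuclear, has at most one tracial state, and its two factor embeddings have the same class in $KL(\D,\D\otimes\D)$.
\end{theorem}

For example, a homotopy between the factor embeddings is enough for the last condition. No UCT is assumed. Earlier $KK$-theoretic criteria, in terms of $KK$-equivalences, are in \cite{DR,Sch}. Theorem \ref{thm-C} is deduced from the deep results of the preprints \cite{Sch,OAI}, and nothing else in the paper depends on it.

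We do not know whether the map $e$ can be removed from Theorem \ref{thm-A} by assuming an approximately inner flip instead, and we do not treat the other stably projectionless limit $\Z_0$ of \cite{JV}.

Theorems \ref{thm-A} and \ref{thm-C} are proved in Section \ref{sec-main}. In Section \ref{sec-blocks} we amalgamate tensor products of building blocks, and in the last section we apply Theorem \ref{thm-A} to $\W$ and complete the proof of Theorem \ref{thm-B}.

\section{Preliminaries}
Throughout, $\KK$ is a category of separable $C^*$-algebras, which may carry distinguished traces, and $*$-homomorphisms. A $\KK$-sequence is written $(\D_n,\vphi_n^m)$, and $\vphi_n^\infty$ is the canonical map from $\D_n$ to its inductive limit. Tensor products are minimal.

{\bf Notations.} We write $F\Subset A$ for a finite subset, and $\vphi\approx_{\epsilon,F}\psi$ if $\|\vphi(a)-\psi(a)\|\leq\epsilon$ for all $a\in F$. Sets $F_j\Subset\D_j$ are \emph{exhausting} if $\vphi_j^{j+1}[F_j]\subseteq F_{j+1}$ and $\bigcup_j\vphi_j^\infty[F_j]$ is dense in the limit. We put $B_\infty=\ell^\infty(B)/c_0(B)$ and let $\Delta_B:B\to B_\infty$ be the diagonal embedding. Any $*$-homomorphisms $\eta_j:\D_j\to B$ \emph{induce} a $*$-homomorphism from $\varinjlim\D_j$ to $B_\infty$, which sends $\vphi_n^\infty(a)$ to $(\eta_j\vphi_n^j(a))_{j\geq n}$.

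\subsection{Fra\"\i ss\'e sequences}
We use the terminology of \cite{Gh,Kub}.

\begin{definition}
A $\KK$-sequence $(\D_n,\vphi_n^m)$ is a \emph{weak Fra\"\i ss\'e sequence} if
\begin{itemize}
\item[($\mathscr U$)] every object has a $\KK$-morphism into some $\D_n$, and
\item[($\mathscr{WA}$)] for all $\epsilon>0$, $n$ and $F\Subset\D_n$ there is $m\geq n$ such that every $\KK$-morphism $\gamma:\D_m\to B$ admits a $\KK$-morphism $\eta:B\to\D_k$, for some $k\geq m$, with $\eta\gamma\vphi_n^m\approx_{\epsilon,F}\vphi_n^k$.
\end{itemize}
It is a \emph{Fra\"\i ss\'e sequence} if one can always take $m=n$. Its limit is called the \emph{(weak) Fra\"\i ss\'e limit} of $\KK$.
\end{definition}

If a subcategory $\CC$ (weakly) dominates $\KK$, then its (weak) Fra\"\i ss\'e sequences are (weak) Fra\"\i ss\'e sequences of $\KK$ \cite[Propositions 2.6 and 2.11]{Gh}. This is the only property of domination that we need, along with the fact that a full cofinal subcategory dominates. A \emph{Fra\"\i ss\'e category} is one which has the joint embedding and near amalgamation properties and is dominated by a countable subcategory.

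The following homogeneity property is part of \cite[Theorem 2.8]{Gh}. Its proof is an approximate intertwining, which does not use injectivity of the morphisms.

\begin{theorem}\label{thm-hom}
Let $(\D_n,\vphi_n^m)$ be a weak Fra\"\i ss\'e sequence with limit $\D$. For all $\epsilon>0$, $n$ and $F\Subset\D_n$ there is $m\geq n$ such that for every $\KK$-morphism $\gamma:\D_m\to\D_l$ some $*$-automorphism $\alpha$ of $\D$ satisfies $\alpha\vphi_n^\infty\approx_{\epsilon,F}\vphi_l^\infty\gamma\vphi_n^m$.
\end{theorem}

Let $\E$ be the limit of a $\KK$-sequence $(\E_n,\psi_n^m)$. Adapting a term from \cite{Mas2}, we call a $*$-homomorphism from an object $A$ into $\E$ \emph{admissible} if it is a point-norm limit of maps $\psi_n^\infty\gamma$, where $\gamma:A\to\E_n$ is in $\KK$. A $*$-homomorphism $\iota$ from the limit of $(\D_n,\vphi_n^m)$ into $\E$ is admissible if every $\iota\vphi_n^\infty$ is. Compositions and point-norm limits of admissible maps are admissible.

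\begin{lemma}\label{lem-left}
Let $(\D_n,\vphi_n^m)$ be a weak Fra\"\i ss\'e sequence with limit $\D$, and let $\iota:\D\to\E$ be admissible. There are admissible maps $\eta_j:\E_j\to\D$ which induce $\eta:\E\to\D_\infty$ with $\eta\iota=\Delta_\D$.
\end{lemma}
\begin{proof}
Fix exhausting sets $F_j\Subset\D_j$ and $G_j\Subset\E_j$. Given $j$, take $m$ from ($\mathscr{WA}$) for $1/j$, $j$ and $F_j$. Choose $\gamma:\D_m\to\E_l$ in $\KK$, with $l\geq j$, such that $\psi_l^\infty\gamma\vphi_j^m\approx_{1/j,F_j}\iota\vphi_j^\infty$. After increasing $l$, the map $\psi_l^\infty$ decreases distances in the finite set $\gamma\vphi_j^m[F_j]\cup\psi_j^l[G_j]$ by at most $1/j$. By ($\mathscr{WA}$) there is an admissible $\eta':\E_l\to\D$ with $\eta'\gamma\vphi_j^m\approx_{1/j,F_j}\vphi_j^\infty$. Put $\eta_j=\eta'\psi_j^l$. Then
$$\|\eta_j(x)-\vphi_j^\infty(a)\|\leq\|\psi_j^\infty(x)-\iota\vphi_j^\infty(a)\|+3/j\qquad(x\in G_j,\ a\in F_j).$$
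By density, $\|\eta(y)-\Delta_\D(d)\|\leq\|y-\iota(d)\|$ for all $y\in\E$ and $d\in\D$.
\end{proof}

\subsection{Approximate unitary equivalence}
For $\vphi,\psi:A\to B$ we write $\vphi\sim\psi$ if $\psi$ is a point-norm limit of maps $\Ad_u\circ\vphi$, where $\Ad_u(b)=ubu^*$. If the algebra $\D$ under discussion is unital, then $u$ may be any unitary. If $\D$ is not unital, we require $u$ to be a finite product of exponentials $\exp(ih)$, with $h=h^*\in B$, in the unitization $\widetilde B$. In $B_\infty$ we allow the unitaries represented by sequences of such unitaries.

With this convention $\sim$ is preserved by composition on either side, and by tensoring with the identity map of $\D$ or of a unital algebra. Indeed, if $(c_k)$ is an approximate unit of $\D$, then $\exp(ic_k\otimes h)\to1\otimes\exp(ih)$ strictly. We call $\vphi$ an \emph{equivalence} if $\vphi\sim\theta$ for some $*$-isomorphism $\theta$. Equivalences can be cancelled on either side of $\sim$.

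We need the following form of Elliott's one-sided intertwining argument (cf.\ \cite[Proposition 2.3.5]{Ror}).

\begin{lemma}\label{lem-int}
Let $A$ and $B$ be separable. Suppose $p:A\to B$ and $s:B\to A_\infty$ are $*$-homomorphisms with $sp\sim\Delta_A$ and $p_\infty s\sim\Delta_B$. Then $p\sim\theta$ for a $*$-isomorphism $\theta$, and $s\sim\Delta_A\theta^{-1}$.
\end{lemma}
\begin{proof}
The map $p$ is injective. Let $F\Subset A$, $G\Subset B$ and $\epsilon>0$. Take a conjugate $s'$ of $s$ with $s'p\approx_{\epsilon,F}\Delta_A$, and a unitary $w$ with $\Ad_wp_\infty s'\approx_{\epsilon,p[F]\cup G}\Delta_B$. A late term $v$ of a sequence representing $w$ commutes with $p[F]$ within $3\epsilon$, and $v^*Gv$ lies within $3\epsilon$ of $p[A]$.

Let $(a_i)$ and $(b_i)$ be dense in $A$ and $B$. Recursively choose such unitaries $v_k$ and elements $a_{i,k}\in A$, for $i\leq k$, as follows. The unitary $v_k$ commutes within $2^{-k}$ with $p(a_i)$ for $i\leq k$ and with $p(a_{i,l})$ for $i\leq l<k$, and
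$$\|v_k^*\cdots v_1^*b_iv_1\cdots v_k-p(a_{i,k})\|\leq2^{-k}.$$
Then $\theta=\lim_k\Ad_{v_1\cdots v_k}p$ exists and is isometric. It is onto, since $\|b_i-\theta(a_{i,k})\|\leq2^{1-k}$. Choosing unitaries coordinatewise gives $\theta_\infty s\sim p_\infty s\sim\Delta_B$, which is the last claim.
\end{proof}

\section{Strong self-absorption over a $*$-homomorphism}\label{sec-main}
Let $\D$ and $\U$ be separable, let $\U$ be unital, and let $e:\D\to\U$ be a $*$-homomorphism. We write $\id$ for $\id_\D$, $\iota$ for $\id\otimes1_\U:\D\to\D\otimes\U$, and $\sigma$ for the flip of $\D\otimes\D$.

\begin{definition}\label{def-flip}
The map $e$ has \emph{approximately inner half-flip} if
\begin{itemize}
\item[(H1)] $\id_\U\otimes1_\U\sim1_\U\otimes\id_\U$ as maps $\U\to\U\otimes\U$, and
\item[(H2)] $1_\U\otimes\id\otimes e\sim e\otimes\id\otimes1_\U$ as maps $\D\otimes\D\to\U\otimes\D\otimes\U$.
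\end{itemize}
The algebra $\D$ is \emph{strongly self-absorbing over $e$} if $(\id\otimes e)\Phi\sim\iota$ for some $*$-isomorphism $\Phi:\D\to\D\otimes\D$.
\end{definition}

Condition (H1) implies that $\U$ is simple and nuclear \cite[Theorem 1.6]{TW}.

\begin{definition}\label{def-closed}
Let $\D$ be the limit of a $\KK$-sequence $(\D_n,\vphi_n^m)$. We say that $\KK$ is \emph{$\otimes$-closed along $e$} if
\begin{itemize}
\item[(T1)] $\Ad_u$ is a $\KK$-morphism for every object $B$ and unitary $u\in\widetilde B$,
\item[(T2)] $\D\otimes\U$ and $\D\otimes\D$ are the limits of $\KK$-sequences for which $\iota$ and $\id\otimes e:\D\otimes\D\to\D\otimes\U$ are admissible,
\item[(T3)] every $\D_n$ has an admissible map into $\D\otimes\D$.
\end{itemize}
\end{definition}

By (T1), admissibility is invariant under $\sim$.

\begin{remark}\label{rem-Gh}
In the unital setting of \cite{Gh}, a $\otimes$-expansion of $\CC$ is a category $\KK\supseteq\CC$ which contains the tensor squares of the objects and morphisms of $\CC$, their two factor embeddings, and all inner automorphisms. Suppose $\CC$ weakly dominates $\KK$ and has a weak Fra\"\i ss\'e limit $\D$ with approximately inner half-flip. Then $\D$ is a weak Fra\"\i ss\'e limit of $\KK$. It is nuclear, so $\D\otimes\D=\varinjlim\D_n\otimes\D_n$, and $\KK$ is $\otimes$-closed along $e=\id$. Here (H1) implies (H2), since the map $a\otimes b\mapsto a\otimes1\otimes b$ is equivalent to both maps in (H2). For $\D\not\cong\mathbb C$, strong self-absorption over $\id$ is the usual notion. Thus Theorem \ref{thm-A} contains Ghasemi's theorem.
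\end{remark}

\subsection{The main theorem}
In this subsection $(\D_n,\vphi_n^m)$ is a weak Fra\"\i ss\'e sequence of $\KK$ with limit $\D$. We assume that $\KK$ is $\otimes$-closed along $e$ and that (H1) holds.

\begin{lemma}\label{lem-r}
There is a $*$-isomorphism $\theta:\D\to\D\otimes\U$ such that $\theta\sim\iota$ and $\theta^{-1}$ is admissible. The admissible map
$$r=\theta^{-1}(\id\otimes e):\D\otimes\D\to\D$$
satisfies
\begin{gather}
\id\otimes r\sigma\sim r\otimes\id,\label{eq-1}\\
\theta r(\id\otimes\theta^{-1})\sim r\otimes\id_\U.\label{eq-2}
\end{gather}
Moreover, \textup{(H2)} holds if and only if $r\sigma\sim r$.
\end{lemma}
\begin{proof}
Lemma \ref{lem-left} gives $\eta:\D\otimes\U\to\D_\infty$, induced by admissible maps $\eta_j$, with $\eta\iota=\Delta_\D$. Since $\U$ is nuclear, we have a $*$-homomorphism
$$\widehat\eta:\D\otimes\U\otimes\U\xrightarrow{\ \eta\otimes\id_\U\ }\D_\infty\otimes\U\longrightarrow(\D\otimes\U)_\infty.$$
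It satisfies $\widehat\eta(d\otimes x\otimes1)=\iota_\infty\eta(d\otimes x)$ and $\widehat\eta(d\otimes1\otimes x)=\Delta_{\D\otimes\U}(d\otimes x)$. So (H1) gives $\iota_\infty\eta\sim\Delta_{\D\otimes\U}$. By Lemma \ref{lem-int} there is a $*$-isomorphism $\theta\sim\iota$ with $\eta\sim\Delta_\D\theta^{-1}$. On each term of the sequence for $\D\otimes\U$, the map $\theta^{-1}$ is therefore a point-norm limit of unitary conjugates of the $\eta_j$. Hence it is admissible.

Note that $\iota r\sim\theta r=\id\otimes e$. The map $a\otimes b\mapsto a\otimes1_\U\otimes b$ is an equivalence, and composing it with either side of (\ref{eq-1}) gives $\id\otimes e\otimes\id$, up to $\sim$. This proves (\ref{eq-1}). For (\ref{eq-2}), observe that
$$(r\otimes\id_\U)(\id\otimes\theta)\sim(r\otimes\id_\U)(\id\otimes\iota)=\iota r\sim\theta r.$$

Finally, $\kappa=1_\U\otimes\id\otimes1_\U$ is an equivalence. It is the composition of $\iota$ with $d\otimes x\mapsto1\otimes d\otimes x$, and also with $d\otimes x\mapsto x\otimes d\otimes1$. Hence $\kappa r\sim1_\U\otimes\id\otimes e$ and $\kappa r\sigma\sim e\otimes\id\otimes1_\U$.
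\end{proof}

The next theorem contains Theorem \ref{thm-A} and shows that (H2) is necessary.

\begin{theorem}\label{thm-main}
The algebra $\D$ is strongly self-absorbing over $e$ if and only if \textup{(H2)} holds. In that case there is an admissible $*$-isomorphism from $\D\otimes\D$ onto $\D$.
\end{theorem}
\begin{proof}
For a $*$-isomorphism $\Phi$, the relation $(\id\otimes e)\Phi\sim\iota$ means that $r\sim\Phi^{-1}$, and then $\Phi^{-1}$ is admissible. So we must show that $r$ is an equivalence if and only if $r\sigma\sim r$.

Suppose $r\sigma\sim r$. Then (\ref{eq-1}) reads $\id\otimes r\sim r\otimes\id$. Fix exhausting sets $F_j\Subset\D_j$. Given $j$, take $m$ from Theorem \ref{thm-hom} for $1/j$, $j$ and $F_j$. By (T3) there is an admissible $\delta':\D_m\to\D\otimes\D$. Put $\delta_j=\delta'\vphi_j^m$. Since $r\delta'$ is admissible, there is a $*$-automorphism $\alpha_j$ of $\D$ such that
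\begin{equation}\label{eq-h}
h_j:=\alpha_j^{-1}r\delta_j\approx_{2/j,F_j}\vphi_j^\infty.
\end{equation}
Define
$$s_j=(\alpha_j^{-1}\otimes\theta^{-1})(\delta_j\otimes\id_\U):\D_j\otimes\U\to\D\otimes(\D\otimes\U)\to\D\otimes\D.$$
On $\D_j\otimes\D$ we have
\begin{align*}
s_j(\id_{\D_j}\otimes e)&=(\alpha_j^{-1}\otimes\id)(\id\otimes r)(\delta_j\otimes\id)\\
&\sim(\alpha_j^{-1}\otimes\id)(r\otimes\id)(\delta_j\otimes\id)=h_j\otimes\id.
\end{align*}
On $\D_j\otimes\U$, relation (\ref{eq-2}) gives
$$(\id\otimes e)s_j=(\alpha_j^{-1}\otimes\id_\U)\,\theta r(\id\otimes\theta^{-1})(\delta_j\otimes\id_\U)\sim h_j\otimes\id_\U.$$
As $\U$ is nuclear, $\D\otimes\U=\varinjlim\D_j\otimes\U$, so the $s_j$ induce $s:\D\otimes\U\to(\D\otimes\D)_\infty$. Choose unitaries implementing the last two relations within $1/j$ on the elementary tensors from $F_j$ and from increasing finite subsets of $\D$ and $\U$ with dense unions. By (\ref{eq-h}) we get $s(\id\otimes e)\sim\Delta_{\D\otimes\D}$ and $(\id\otimes e)_\infty s\sim\Delta_{\D\otimes\U}$. By Lemma \ref{lem-int}, $\id\otimes e=\theta r$ is an equivalence.

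Conversely, suppose $r$ is an equivalence. By (\ref{eq-2}) and then (\ref{eq-1}),
$$\theta r(\id\otimes r)\sim r\otimes e=\theta r(r\otimes\id)\sim\theta r(\id\otimes r\sigma).$$
Cancelling $\theta r$ and permuting the factors gives $r\otimes\id\sim r\sigma\otimes\id$, hence $r\otimes e\sim r\sigma\otimes e$. Since $\id\otimes\id\otimes e$ is an equivalence, $r\otimes\id_\U\sim r\sigma\otimes\id_\U$. Restricting to $\D\otimes\D\otimes1_\U$ gives $\iota r\sim\iota r\sigma$, and so $r\sim r\sigma$.
\end{proof}

\subsection{The half-flip in the unital case}
Only this subsection uses the following three results.
\begin{enumerate}[label=(\alph*)]
\item A nonzero unital separable $C^*$-algebra $A$ is $\Z$-stable if its central sequence algebra $A_\omega\cap A'$ has no characters \cite{OAI}.
\item Unital embeddings between unital Kirchberg algebras with the same $KL$-class are approximately unitarily equivalent (see \cite{Gabe}, or \cite[Remark 6.16 and Theorem 6.17]{BG}).
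\item Let $A_0,A,B$ be unital, separable, simple, nuclear, $\Z$-stable and finite, and let $J_B$ be the trace-kernel ideal of $B_\infty$. Unital embeddings $\vphi,\psi:A\to B$ which agree on traces have an invariant $\langle\vphi,\psi\rangle\in KL(A,J_B)$, which vanishes if and only if $\vphi\sim\psi$. If $\alpha:A_0\to A$ is a unital embedding, then $\alpha^*\langle\vphi,\psi\rangle=\langle\vphi\alpha,\psi\alpha\rangle$ \cite[Theorem 2.5 and Proposition 2.7]{Sch}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-C}]
The conditions are necessary by \cite{TW} and the invariance of $KL$ under $\sim$. Assume that they hold, and let $\iota_1,\iota_2$ be the factor embeddings. By Remark \ref{rem-Gh} and Theorem \ref{thm-main} it suffices to show that $\iota_1\sim\iota_2$.

Since $\D$ is nuclear, $\D\otimes\D=\varinjlim\D_n\otimes\D_n$, and $\iota_2$ is admissible in the $\otimes$-expansion. Lemma \ref{lem-left} gives $\eta:\D\otimes\D\to\D_\infty$ with $\eta\iota_2=\Delta_\D$. Then $\eta\iota_1$ yields a unital copy of $\D$ in $\D_\omega\cap\D'$. As $\D$ has no characters, it is $\Z$-stable by (a). If $\D$ has no trace, it is purely infinite \cite{Ror2} and (b) applies.

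Otherwise every tensor power of $\D$ has a unique trace. Define $\vphi,\psi:\D^{\otimes2}\to\D^{\otimes3}$ by $\vphi(a\otimes b)=a\otimes b\otimes1$ and $\psi(a\otimes b)=a\otimes1\otimes b$. Since $\iota_1$ and $\iota_2$ have the same $KL$-class and $\vphi\iota_1=\psi\iota_1$, (c) gives
$$\langle\vphi\iota_2,\psi\iota_2\rangle=\iota_2^*\langle\vphi,\psi\rangle=\iota_1^*\langle\vphi,\psi\rangle=0.$$
Thus $1\otimes\id\otimes1\sim1\otimes1\otimes\id$. Composing with $\eta\otimes\id:\D^{\otimes3}\to(\D\otimes\D)_\infty$ and lifting the unitaries gives $\iota_1\sim\iota_2$.
\end{proof}

\begin{remark}\label{rem-example}
The $KL$-condition cannot be omitted, even if one only asks for $\D\cong\D\otimes\D$. Let $\D$ be the simple monotracial AF-algebra whose dimension group is $\mathbb Z[\sqrt2]\subseteq\mathbb R$, with order unit $1$. The category of all $\D^{\otimes k}$ and all unital $*$-homomorphisms is a $\otimes$-expansion of itself. The trace of $\D^{\otimes k}$ maps $K_0(\D^{\otimes k})$ into $\mathbb Z[\sqrt2]$, so $\D^{\otimes k}$ embeds unitally in $\D$. Every unital endomorphism of $\D$ preserves the trace, hence fixes $K_0(\D)$ and is approximately inner. So the constant sequence $\D$ is a Fra\"\i ss\'e sequence. But $K_0(\D)$ has rank $2$ and $K_0(\D\otimes\D)$ has rank $4$.
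\end{remark}

\section{Amalgamating tensor products of building blocks}\label{sec-blocks}
Let $P_n=\diag(1,\dots,1,0)\in M_n$ and
$$R_n=\{f\in C([0,1],M_n):f(0)=\lambda(f)1_n\text{ and }f(1)=\lambda(f)P_n\text{ for some }\lambda(f)\in\mathbb C\}.$$
The \emph{Razak blocks} are the algebras $R_n\otimes M_k$. The \emph{prime dimension-drop algebras} are
$$\Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\},$$
with $p$ and $q$ coprime. A diffuse probability measure $\mu$ with full support on $[0,1]$ gives either kind of algebra the \emph{faithful diffuse trace} $f\mapsto\int\tr f\,d\mu$, where $\tr$ is the normalized trace. Up to a reparametrization of $[0,1]$, which is an automorphism of the algebra, $\mu$ is Lebesgue measure. We assume this unless stated otherwise.

\medskip
\noindent{\bf The categories $\WW$ and $\ZZ$.} The objects of $\WW$ are the Razak blocks with faithful diffuse traces, and its morphisms are the trace-preserving $*$-embeddings. It has a Fra\"\i ss\'e sequence with limit $\W$ \cite{JV}. The category $\ZZ$ is defined in the same way from prime dimension-drop algebras. It has a Fra\"\i ss\'e sequence with limit $\Z$ (\cite{Mas1} and \cite[Theorem 4.6]{Gh}).

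\medskip
Let $\BB$ be one of these categories and call its objects \emph{blocks}. An object $X$ of $\BB^\otimes$ satisfies
$$C_0((0,1)^d,M_\ell)\subseteq X\subseteq C([0,1]^d,M_\ell)$$
for some $d$ and $\ell$, and its trace is $\tau(f)=\int\tr f(x)\,dx$. \emph{Representations} are finite-dimensional. They are unital when $\BB=\ZZ$, and may be degenerate when $\BB=\WW$.

\subsection{Three constructions}
Hilbert's curve from $(0,0)$ to $(1,0)$ and Peano's curve from $(0,0)$ to $(1,1)$ are continuous maps $[0,1]\to[0,1]^2$ which preserve Lebesgue measure (see \cite{Sag}). We use them in place of the restriction to the diagonal in \cite{Gh}, which is not injective.

\begin{lemma}\label{lem-cofinal}
Every object of $\BB^\otimes$ has a morphism into a block. Hence every Fra\"\i ss\'e sequence of $\BB$ is a Fra\"\i ss\'e sequence of $\BB^\otimes$.
\end{lemma}
\begin{proof}
By induction it suffices to treat a product of two blocks, and by joint embedding we may assume that they are equal. Composition with Peano's curve is a morphism $\Z_{p,q}\otimes\Z_{p,q}\to\Z_{p^2,q^2}$. If $B\subseteq C([0,1],M_\ell)$ is a Razak block and $f\in B\otimes B$, then $f(\cdot,0)\in B\otimes M_\ell$. So composition with Hilbert's curve is a morphism from $B\otimes B$ into the Razak block $B\otimes M_\ell$.
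\end{proof}

The next lemma is known \cite{Mas1,JV}. We include a formula for Razak blocks.

\begin{lemma}\label{lem-diam}
For every block $B$ and $\epsilon>0$ there is a morphism $\chi$ from $B$ into a block such that
$$\chi(f)(t)=\Ad_{v_t}\diag\big(f(\xi_1(t)),\dots,f(\xi_m(t))\big),$$
where $v$ is a continuous path of unitaries and the $\xi_i:[0,1]\to[0,1]$ are continuous maps whose ranges have diameter at most $\epsilon$.
\end{lemma}
\begin{proof}
For $\ZZ$ see \cite[Proposition 4.4(4)]{Gh}. For $\WW$ it suffices to treat $B=R_n$. Take an integer $M\geq\max(2,1/\epsilon)$ and put $N=Mn$. The representation $\rho=\lambda^{\oplus(n-1)}\oplus\bigoplus_{0<j<M}\ev_{j/M}$ has dimension $N-1$, and
$$\rho^{\oplus N}\cong\ev_0^{\oplus(N-M)}\oplus\bigoplus_{0<j<M}\ev_{j/M}^{\oplus N},\qquad\rho^{\oplus(N-1)}\oplus0_{N-1}\cong\bigoplus_{0<j\leq M}\ev_{j/M}^{\oplus(N-1)}.$$
For each $j=1,\dots,M$ take $N-1$ maps onto $[\frac{j-1}M,\frac jM]$: namely $N-M+j-1$ copies of the increasing affine map, and $M-j$ copies of the symmetric tent map which begins and ends at $j/M$. Their values at $0$ and at $1$ are the points in the two decompositions above. A path $v$ joining two suitable permutation matrices therefore gives $\chi:R_n\to R_N\otimes M_{N-1}$. Each $\xi_i$ sends Lebesgue measure to the uniform measure on its range, so $\chi$ preserves the trace.
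\end{proof}

\begin{lemma}\label{lem-path}
For every $X\in\BB^\otimes$ there are integers $c>a\geq0$ and a point-norm continuous path of $*$-homomorphisms $H_t:X\to M_c(X)$ such that
$$H_0=\id_X^{\oplus(a+1)}\oplus\nu_0,\qquad H_1=\id_X^{\oplus a}\oplus\nu_1.$$
Here $\nu_0$ and $\nu_1$ take values in scalar matrices, and they are zero if $\BB=\WW$.
\end{lemma}
\begin{proof}
Let $\BB=\WW$. After tensoring with an identity map, it suffices to join $\id\otimes1_n$ to $\id\otimes P$ as maps $R_n\to R_n\otimes M_n$, where $P=P_n$. Let $S$ be the flip unitary in $M_n\otimes M_n$, and let $u$ be a unitary path with $u_0=S$ and $u_1=1$. Put
$$H'_t(f)(s)=\begin{cases}\Ad_{u_s}(f(s+t)\otimes1)&s+t\leq1,\\ \Ad_{u_s}(P\otimes f(s+t-1))&s+t\geq1.\end{cases}$$
The two formulas agree when $s+t=1$. The values at $s=0$ and $s=1$ are $1\otimes f(t)$ and $P\otimes f(t)$, so $H'_t(f)\in R_n\otimes M_n$. Moreover $H'_0=\Ad_u(\id\otimes1)$ and $H'_1=\Ad_{uS}(\id\otimes P)$.

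For $x\in\{1,P\}$, consider the unitary paths $w$ such that $w_0$ commutes with $1\otimes x$ and $w_1$ commutes with $P\otimes x$. These include $u$ when $x=1$ and $uS$ when $x=P$. For each of them $\Ad_w(\id\otimes x)$ maps $R_n$ into $R_n\otimes M_n$. They form a path-connected set: the endpoints can be moved to $1$ within the two commutants, and the winding number of the resulting loop can be removed by turning an endpoint around a rank-one projection in its commutant. So the conjugations can be deformed away.

Let $\BB=\ZZ$. Here we use a standard homotopy (cf.\ \cite{Jiang}). Regard $\Z_{p,q}\otimes M_p$ as an algebra of functions with values in $M_p\otimes M_q\otimes M_p$. Let $u_t\in M_p\otimes1\otimes M_p$ be a unitary path from $1$ to the flip $S$ of the outer factors. The homotopy $\Ad_{u_t}(f(s)\otimes1)$, followed by $\Ad_S(f((1-t)s)\otimes1)$, stays in $\Z_{p,q}\otimes M_p$. It joins $\id^{\oplus p}$ to a scalar-valued map. The same holds for $\id^{\oplus q}$.

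Now let $X=\bigotimes_i\Z_{p_i,q_i}$. The set of $k\geq1$ for which $\id_X^{\oplus k}$ is homotopic to a scalar-valued map is closed under addition. It contains all products $\prod_ik_i$ with $k_i\in\{p_i,q_i\}$, and no prime divides all of these. So it contains consecutive integers $a$ and $a+1$. If $\id_X^{\oplus a}$ is homotopic to $\nu_0$ and $\id_X^{\oplus(a+1)}$ to $\nu_1$, then $\id_X^{\oplus(a+1)}\oplus\nu_0$ is homotopic to $\nu_1\oplus\id_X^{\oplus a}$, and hence to $\id_X^{\oplus a}\oplus\nu_1$.
\end{proof}

\subsection{Representations with almost the same trace}
We now sum along the path $H_t$. This way of turning a homotopy into an approximate unitary equivalence is familiar from \cite{Dad}, and Lemma \ref{lem-homotopy} is a homotopy lemma in the spirit of \cite{BEEK}.

Fix $X\in\BB^\otimes$, $F\Subset X$ and $\epsilon>0$. For representations of the same dimension, write $\pi\cong_\epsilon\pi'$ if $\Ad_u\pi\approx_{\epsilon,F}\pi'$ for some unitary $u$. Choose $0=t_0<\dots<t_J=1$ with $H_{t_{i-1}}\approx_{\epsilon,F}H_{t_i}$. For a representation $\pi$ of dimension $N$, put $\pi_i=(\id_{M_c}\otimes\pi)H_{t_i}$. Then $\pi_{i-1}\approx_{\epsilon,F}\pi_i$, and
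\begin{equation}\label{eq-ends}
\pi_0=\pi^{\oplus(a+1)}\oplus(\nu_0\otimes1_N),\qquad\pi_J=\pi^{\oplus a}\oplus(\nu_1\otimes1_N).
\end{equation}
Subdivide $[0,1]^d$ into $L$ congruent cubes, on each of which every $f\in F$ varies by at most $\epsilon$. Let $Q_1,\dots,Q_L$ be their interiors. Call $\omega=\bigoplus_l\ev_{y_l}$ a \emph{sample} if $y_l\in Q_l$ for all $l$.

Every irreducible representation of $X$ is a summand of a point evaluation. If $\BB=\WW$, the one-dimensional zero representation is a summand of $\ev_{(1,\dots,1)}$. So a representation $\Sigma$ is always a summand of a sum of $\dim\Sigma$ point evaluations. Consequently, for any sample $\omega$,
\begin{equation}\label{eq-absorb}
\text{if }m\geq\dim\Sigma,\text{ then }\Sigma\oplus\Sigma'\cong_\epsilon\omega^{\oplus m}\text{ for some representation }\Sigma'.
\end{equation}

\begin{lemma}\label{lem-match}
There is a weak$^*$ open neighbourhood $V$ of $\tau$ in $X^*$ such that any representations $\pi,\pi':X\to M_N$ with $\tr\pi,\tr\pi'\in V$ contain samples as summands and satisfy $\pi\cong_{6\epsilon}\pi'$.
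\end{lemma}
\begin{proof}
Let $\rho$ have dimension $q$. Comparing $\bigoplus_{i<J}\rho_i$ with $\bigoplus_{i>0}\rho_i$ and using (\ref{eq-ends}), we get
$$\rho\oplus\nu_0^{\oplus q}\oplus\Sigma_\rho\cong_\epsilon\nu_1^{\oplus q}\oplus\Sigma_\rho,\qquad\text{where }\Sigma_\rho=\rho^{\oplus a}\oplus\bigoplus_{0<i<J}\rho_i.$$
If $\rho'$ also has dimension $q$, it follows that $\rho\oplus\Sigma\cong_{2\epsilon}\rho'\oplus\Sigma$ for $\Sigma=\nu_0^{\oplus q}\oplus\Sigma_\rho\oplus\Sigma_{\rho'}$. We have $\dim\Sigma\leq2Jcq$. Fix a sample $\omega$. By (\ref{eq-absorb}),
\begin{equation}\label{eq-stable}
\rho\oplus\omega^{\oplus m}\cong_{4\epsilon}\rho'\oplus\omega^{\oplus m}\qquad\text{if }m\geq2Jcq.
\end{equation}

Choose $\kappa>0$ with $2Jc\kappa\leq(1-\kappa)/(\ell L)$. Choose $g_l\in C_0(Q_l)$ with $0\leq g_l\leq1$ and $\int g_l>(1-\kappa)/L$. Let $V$ be the set of functionals whose value at each $g_l1_\ell\in X$ has real part greater than $(1-\kappa)/L$.

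Suppose $\tr\pi\in V$. The only irreducible representations that do not vanish at $g_l1_\ell$ are evaluations at points of $Q_l$. So for each $l$, the representation $\pi$ contains at least $m=\lceil(1-\kappa)N/(\ell L)\rceil$ of these, counted with multiplicity. Hence $\pi$ contains a sample, and $\pi\cong_\epsilon\rho\oplus\omega^{\oplus m}$ with $q=\dim\rho=N-m\ell L\leq\kappa N$. The same holds for $\pi'$, with the same $m$ and $q$. Since $2Jcq\leq m$, the conclusion follows from (\ref{eq-stable}).
\end{proof}

Call a unitary $w$ \emph{$\eta$-central} for $\pi$ if $\|[w,\pi(f)]\|\leq\eta$ for all $f\in F$.

\begin{lemma}\label{lem-homotopy}
There are a finite set $G\supseteq F$ and $\delta\in(0,\epsilon]$ with the following property. Suppose $\pi:X\to M_N$ contains a sample and $w\in M_N$ is a unitary with $\Ad_w\pi\approx_{\delta,G}\pi$. Then for all large $K$, there is a path from $1$ to $w^{\oplus K}$ of unitaries which are $7\epsilon$-central for $\pi^{\oplus K}$.
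\end{lemma}
\begin{proof}
Let $G$ contain $F$ and the matrix entries of all $H_{t_i}(f)$ with $f\in F$, and put $\delta=\epsilon/c^2$. Then $\bar w=1_c\otimes w$ is $\epsilon$-central for every $\pi_i$.

Suppose a unitary $v$ is $\epsilon$-central for $\rho$, and let $T_s$ be a path of scalar $2\times2$ rotations from $1$ to the quarter turn. The path $(v\oplus1)T_s(v^*\oplus1)T_s^*$ joins $1$ to $v\oplus v^*$. It is $2\epsilon$-central for $\rho\oplus\rho$, and so it is $4\epsilon$-central for $\rho\oplus\rho'$ if $\rho'\approx_{\epsilon,F}\rho$. Put
$$\Pi=\bigoplus_{i=1}^J(\pi_{i-1}\oplus\pi_i),\qquad W=\bigoplus_{i=1}^J(\bar w\oplus\bar w^*).$$
These paths join $W$ to $1$ through $4\epsilon$-central unitaries for $\Pi$.

We now deform $W$ in another way. For $0<i<J$, pair the two copies of $\pi_i$, on which $W$ acts as $\bar w^*$ and $\bar w$, and deform this pair to $1$. There remain $\bar w$ on $\pi_0$ and $\bar w^*$ on $\pi_J$. Using (\ref{eq-ends}), cancel $a$ copies of $w$ against $a$ copies of $w^*$ in the same way. On the summands $\nu_i\otimes1_N$, deform $1\otimes w^{\pm1}$ to $1$ inside $1\otimes M_N$, which commutes with them. Only one copy of $w$ is left. Thus $\Pi\cong\pi\oplus\Sigma$ for some $\Sigma$, and $w\oplus1$ is joined to $1$ through $4\epsilon$-central unitaries for $\pi\oplus\Sigma$.

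Let $K>\dim\Sigma$. Since $\pi$ contains a sample, (\ref{eq-absorb}) gives $\Sigma''$ with $\Sigma\oplus\Sigma''\cong_\epsilon\pi^{\oplus(K-1)}$. Hence $1$ is joined to $w\oplus1\oplus\dots\oplus1$ through $6\epsilon$-central unitaries for $\pi^{\oplus K}$. Permute the summands to put $w$ in the $j$-th place, and multiply the path by $w^{\oplus(j-1)}\oplus1$. This gives a $7\epsilon$-central path from $w^{\oplus(j-1)}\oplus1$ to $w^{\oplus j}\oplus1$. Concatenate these paths for $j=1,\dots,K$.
\end{proof}

\subsection{Near amalgamation}
\begin{proposition}\label{prop-nap}
Let $\vphi,\psi:X\to B$ be $\BB^\otimes$-morphisms into a block, $F\Subset X$ and $\epsilon>0$. There are a morphism $\chi'$ from $B$ into a block $C'$ and a unitary $u\in\widetilde{C'}$ such that $\Ad_u\chi'\vphi\approx_{10\epsilon,F}\chi'\psi$. If $\BB=\WW$, then $u$ is a product of exponentials.
\end{proposition}
\begin{proof}
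Take $G$ and $\delta$ from Lemma \ref{lem-homotopy}. By Lemma \ref{lem-match}, applied to $(F,\epsilon)$ and to $(G,\delta/24)$, there is a neighbourhood $V$ of $\tau$ with two properties. Representations with trace in $V$ contain a sample for $(F,\epsilon)$. Two such representations of the same dimension are unitarily equivalent within $\delta/4$ on $G$.

Let $\chi:B\to C\subseteq C([0,1],M_N)$ be as in Lemma \ref{lem-diam}. Put $\vphi_t=\ev_t\chi\vphi$ and $\psi_t=\ev_t\chi\psi$. If the diameters are small enough, then $N>1$ and, for all $t$,
$$\vphi_t\approx_{\delta/4,G}\Ad_{v_tv_0^*}\vphi_0,\qquad\psi_t\approx_{\delta/4,G}\Ad_{v_tv_0^*}\psi_0,\qquad\tr\vphi_t,\ \tr\psi_t\in V.$$
For the last condition, note that on any given finite set $\tr\vphi_t$ is nearly independent of $t$, and $\int\tr\vphi_t\,dt=\tau$. The same holds for $\psi_t$.

The quotient $C/C_0((0,1),M_N)$ is $M_k$ if $C=R_n\otimes M_k$, and is $M_p\oplus M_q$ if $C=\Z_{p,q}$. The normalized trace of each of its simple summands is $\tr\ev_0$ or $\tr\ev_1$. So in each summand the representations obtained from $\chi\vphi$ and $\chi\psi$ are unitarily equivalent within $\delta/4$ on $G$. Lifting logarithms, we find a unitary $z=\exp(ih)$, with $h=h^*\in C$, such that
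$$\Ad_{z_j}\vphi_j\approx_{\delta/4,G}\psi_j\qquad(j=0,1).$$
Put $y_t=v_tv_0^*z_0v_0v_t^*$. Then $y_0=z_0$ and $\Ad_{y_t}\vphi_t\approx_{3\delta/4,G}\psi_t$. Therefore $w=y_1^*z_1$ satisfies $\Ad_w\vphi_1\approx_{\delta,G}\vphi_1$. For large $K$, Lemma \ref{lem-homotopy} gives a path $w_s$ from $1$ to $w\otimes1_K$ which is $7\epsilon$-central for $\vphi_1\otimes1_K$.

If $C$ is a Razak block, let $C'=C\otimes M_K$. If $C=\Z_{p,q}$, take $K=(pq)^j$ with $j$ large, and let $C'=\Z_{p^{j+1},q^{j+1}}$. In both cases $C'\subseteq C([0,1],M_N\otimes M_K)$, and $\chi'=\chi\otimes1_K$ is a morphism into $C'$. Choose a continuous $\zeta:[0,1]\to[0,1]$ with $\zeta(1)=1$ and $\zeta(0)=0$, which vanishes outside a neighbourhood of $1$ on which $\vphi_t\approx_{\epsilon,F}\vphi_1$. Put
$$u_t=(y_t\otimes1_K)w_{\zeta(t)}.$$
Then $u$ agrees with $z\otimes1_K$ at both endpoints, so $u\in\widetilde{C'}$. As $w_{\zeta(t)}$ is $9\epsilon$-central for $\vphi_t\otimes1_K$, we have $\Ad_u\chi'\vphi\approx_{10\epsilon,F}\chi'\psi$.

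Finally, let $C'$ be a Razak block. The unitary $u(z^*\otimes1_K)$ is a loop based at $1$, and the homotopy class of such a loop is the winding number of its determinant. If $b=b^*\in C'$ lifts a rank-one projection in the quotient matrix algebra, then $\exp(2\pi ib)$ is a loop of winding number $-1$. Hence $u$ is a product of exponentials.
\end{proof}

\begin{corollary}\label{cor-unique}
$\BB^\otimes$ is a Fra\"\i ss\'e category. If $\D$ is the limit of a Fra\"\i ss\'e sequence of $\BB$, then any two admissible maps $\vphi,\psi$ from an object of $\BB^\otimes$ into $\D$ satisfy $\vphi\sim\psi$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-cofinal}, any two objects have morphisms into a common block. Together with Proposition \ref{prop-nap}, this gives joint embedding and near amalgamation. The terms and connecting maps of a Fra\"\i ss\'e sequence form a countable dominating subcategory.

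For the second claim we may assume that $\vphi$ and $\psi$ are morphisms into a term $\D_n$ of the sequence. Take $\chi':\D_n\to C'$ and $u$ from Proposition \ref{prop-nap}. There is a morphism $\eta:C'\to\D_m$ with $\eta\chi'\approx_{\epsilon,\vphi[F]\cup\psi[F]}\vphi_n^m$. The image of $u$ under $\vphi_m^\infty\eta$ conjugates $\vphi$ to $\psi$ within $12\epsilon$ on $F$.
\end{proof}

\section{$\W$ is strongly self-absorbing over a map into $\Q$}
Let $(\W_n)$ be a Fra\"\i ss\'e sequence of $\WW$. We regard the $\W_n$ as subalgebras of $\W$. The algebras $\W\otimes\W$ and $\W\otimes\Q$ are the limits of the $\WW^\otimes$-sequences $(\W_n\otimes\W_n)$ and $(\W_n\otimes M_{n!})$. Condition (T1) and the admissibility of $\id\otimes1_\Q$ are clear. The next two lemmas give (T3) and the rest of (T2).

\begin{lemma}\label{lem-delta}
Every Razak block has a $\WW^\otimes$-morphism into a tensor product of two Razak blocks.
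\end{lemma}
\begin{proof}
It suffices to find a morphism $R_n\to R_{2n}\otimes R_{2n}$. Let $P=P_{2n}$, and let $\vartheta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Define $j:R_n\to R_{2n}$ by $j(f)(s)=f(0)\oplus f(\vartheta(s))$. On the boundary of the square put
\begin{align*}
b(f)(s,0)&=j(f)(s)\otimes1,&b(f)(s,1)&=j(f)(s)\otimes P,\\
b(f)(0,t)&=1\otimes j(f)(t),&b(f)(1,t)&=P\otimes j(f)(t).
\end{align*}
If $g\in R_{2n}$ and $\lambda(g)=1$, these are the boundary values of $j(f)\otimes g+g\otimes j(f)-\lambda(f)g\otimes g$. So every continuous extension of $b(f)$ to the square belongs to $R_{2n}\otimes R_{2n}$.

Let $\xi_1,\dots,\xi_{4n}$ be the following functions on the boundary: $2n-1$ copies each of $\vartheta(s)$ and $\vartheta(t)$, one copy of $\max(\vartheta(s),\vartheta(t))$, and the constant $0$. Put $d(f)=\diag(f\circ\xi_1,\dots,f\circ\xi_{4n})$. On the side $t=0$, both $b(f)$ and $d(f)$ consist of $2n$ copies each of $f(\vartheta(s))$ and $f(0)$. On the side $t=1$, both consist of $2n-1$ copies of $f(\vartheta(s))$, of $n(2n-1)$ diagonal entries $\lambda(f)$, and of $2n$ zeros. The other two sides are symmetric. So on each side, $b$ and $d$ are conjugate by a permutation matrix which does not depend on $f$.

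Near a corner $b$ and $d$ are constant, and the two permutation matrices differ by an element of the commutant of $d$. This commutant has connected unitary group. Hence $b=\Ad_ud$ for a continuous unitary function $u$ on the boundary. Near $(0,0)$ the map $d$ is scalar, so we may alter $u$ there to make the winding number of $\det u$ zero. Then $u$ extends to a continuous unitary function on the square.

Extend the nonconstant $\xi_i$ harmonically to the square, and extend $0$ by $st(1-s)(1-t)$. The extensions take values in $[0,1]$. They are nonconstant and real analytic in the interior, so their level sets are null, and $\xi_1$ is onto. The average $\mu$ of the images of Lebesgue measure under the $\xi_i$ is therefore diffuse and has full support. Now $f\mapsto\Ad_u\diag(f\circ\xi_1,\dots,f\circ\xi_{4n})$ is a morphism from $R_n$, with the trace given by $\mu$, into $R_{2n}\otimes R_{2n}$. Reparametrize $[0,1]$ to turn $\mu$ into Lebesgue measure.
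\end{proof}

\begin{lemma}\label{lem-e}
There is a $*$-homomorphism $e:\W\to\Q$ such that $\id\otimes e:\W\otimes\W\to\W\otimes\Q$ is admissible.
\end{lemma}
\begin{proof}
Fix exhausting sets $F_n\Subset\W_n$. By Lemma \ref{lem-match} there are neighbourhoods $V_n$ of the traces of the $\W_n$ such that representations of the same dimension with traces in $V_n$ are unitarily equivalent within $2^{-n}$ on $F_n$. We may assume that restriction maps $V_{n+1}$ into $V_n$.

Omitting the unitary path in Lemma \ref{lem-diam} gives a trace-preserving $*$-homomorphism $\beta_n:\W_n\to C([0,1],M_{N_n})$. If the diameters are small, then $\pi_n=\ev_0\beta_n$ satisfies $\tr\pi_n\in V_n$, and $\ev_t\beta_n\approx_{2^{-n},F_n}\pi_n$ for all $t$. Amplifying and conjugating the $\beta_n$ recursively, we arrange that $N_n=k_n!$ for an increasing sequence $(k_n)$, and that $\pi_{n+1}\approx_{2^{-n},F_n}\pi_n$ in $\Q=\varinjlim M_{k!}$. The $\pi_n$ then converge pointwise to a $*$-homomorphism $e:\W\to\Q$.

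Concatenate $L$ copies of Hilbert's curve, squeezed into consecutive vertical strips. This gives a measure-preserving curve $(x(t),y(t))$ from $(0,0)$ to $(1,0)$ with $|x(t)-t|\leq1/L$. Choose $L$ so that $\|a(x(t))-a(t)\|\leq2^{-n}$ for all $a\in F_n$. Since $y(0)=y(1)$, the formula
$$\gamma_n(a\otimes b)(t)=a(x(t))\otimes\beta_n(b)(y(t))$$
defines a morphism $\gamma_n:\W_n\otimes\W_n\to\W_n\otimes M_{k_n!}$. For $a,b\in\bigcup_nF_n$ we have $\gamma_n(a\otimes b)\to a\otimes e(b)$. So $\id\otimes e$ is admissible.
\end{proof}

\begin{corollary}\label{cor-W}
$\W$ is strongly self-absorbing over $e$, and there is an admissible $*$-isomorphism $\W\otimes\W\to\W$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-cofinal}, $(\W_n)$ is a Fra\"\i ss\'e sequence of $\WW^\otimes$. By Lemmas \ref{lem-delta} and \ref{lem-e}, this category is $\otimes$-closed along $e$. The flips of the matrix algebras give (H1) for $\Q$. Let $r:\W\otimes\W\to\W$ be as in Lemma \ref{lem-r}. Both $r$ and $r\sigma$ are admissible, so by Corollary \ref{cor-unique} their restrictions to each $\W_n\otimes\W_n$ are equivalent under $\sim$. Hence $r\sigma\sim r$, which is (H2). Theorem \ref{thm-main} applies.
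\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
In view of Corollaries \ref{cor-unique} and \ref{cor-W}, it remains to show that $(\D_n^{\otimes k})$ is a Fra\"\i ss\'e sequence of $\BB^\otimes$. Let $\D=\varinjlim\D_n$. There is an admissible $*$-isomorphism $\D\otimes\D\to\D$. For $\WW$ this is Corollary \ref{cor-W}. For $\ZZ$ it follows from Theorem \ref{thm-main} with $e=\id_\Z$, since $\Z$ has approximately inner half-flip \cite[Proposition 8.3]{JS}. Tensor products of admissible maps are admissible, so there is an admissible $*$-isomorphism $\D^{\otimes k}\to\D$. By Corollary \ref{cor-unique}, any two admissible maps from an object into $\D^{\otimes k}$ are approximately unitarily equivalent.

Every object has a morphism into a block, and then into a product of $k$ blocks, by Lemma \ref{lem-delta} for $\WW$ and by a factor embedding for $\ZZ$. This gives ($\mathscr U$). Now let $\gamma:\D_n^{\otimes k}\to Y$ be a morphism, $F\Subset\D_n^{\otimes k}$ and $\epsilon>0$. Take any morphism $\eta:Y\to\D_m^{\otimes k}$ with $m\geq n$. As maps into $\D^{\otimes k}$, the composition $\eta\gamma$ and the inclusion are approximately unitarily equivalent. After increasing $m$, there is therefore a unitary $u$ in the unitization of $\D_m^{\otimes k}$ with $\Ad_u\eta\gamma\approx_{\epsilon,F}(\vphi_n^m)^{\otimes k}$. The morphism $\Ad_u\eta$ is the one required.
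\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} B. Bouwen and J. Gabe, \emph{Towards a unified approach for classifying simple nuclear $C^*$-algebras}, arXiv:2412.15968.
\bibitem{BD} M. Boyarchenko and V. Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. \textbf{20} (2014).
\bibitem{BEEK} O. Bratteli, G. A. Elliott, D. E. Evans and A. Kishimoto, \emph{Homotopy of a pair of approximately commuting unitaries in a simple $C^*$-algebra}, J. Funct. Anal. \textbf{160} (1998).
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.
\bibitem{Dad} M. Dadarlat, \emph{Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras}, $K$-Theory \textbf{9} (1995).
\bibitem{DR} M. Dadarlat and M. R\o rdam, \emph{Strongly self-absorbing $C^*$-algebras which contain a nontrivial projection}, arXiv:0902.3886.
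\bibitem{Eagle} C. J. Eagle, I. Farah, B. Hart, B. Kadets, V. Kalashnyk and M. Lupini, \emph{Fra\"\i ss\'e limits of $C^*$-algebras}, J. Symb. Log. \textbf{81} (2016).
\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable $KK$-contractible $C^*$-algebras with finite nuclear dimension}, J. Geom. Phys. \textbf{158} (2020).
\bibitem{Gabe} J. Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024).
\bibitem{Gh} S. Ghasemi, \emph{Strongly self-absorbing $C^*$-algebras and Fra\"\i ss\'e limits}, arXiv:1910.13590.
\bibitem{Jac} B. Jacelon, \emph{A simple, monotracial, stably projectionless $C^*$-algebra}, J. Lond. Math. Soc. \textbf{87} (2013).
\bibitem{JV} B. Jacelon and A. Vignati, \emph{Stably projectionless Fra\"\i ss\'e limits}, arXiv:2108.11835.
\bibitem{Jiang} X. Jiang, \emph{Nonstable $K$-theory for $\Z$-stable $C^*$-algebras}, preprint, 1997.
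\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. \textbf{121} (1999).
\bibitem{Kub} W. Kubi\'s, \emph{Weak Fra\"\i ss\'e categories}, Theory Appl. Categ. \textbf{38} (2022).
\bibitem{Mas1} S. Masumoto, \emph{Jiang-Su algebra as a Fra\"\i ss\'e limit}, arXiv:1602.00124.
\bibitem{Mas2} S. Masumoto, \emph{On a generalized Fra\"\i ss\'e limit construction}, arXiv:1611.06383.
\bibitem{Naw} N. Nawata, \emph{A characterization of the Razak-Jacelon algebra}, Anal. PDE \textbf{16} (2023), 1799--1824.
\bibitem{OAI} OpenAI, \emph{The Kirchberg-R\o rdam character criterion}, preprint, September 2026, github.com/openai/math.
\bibitem{Ror} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.
\bibitem{Ror2} M. R\o rdam, \emph{The stable and the real rank of $\Z$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).
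\bibitem{Sag} H. Sagan, \emph{Space-filling curves}, Springer, 1994.
\bibitem{Sch} C. Schafhauser, \emph{$KK$-rigidity of simple nuclear $C^*$-algebras}, arXiv:2408.02745.
\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem{Vig} A. Vignati, \emph{Fra\"\i ss\'e theory in operator algebras}, arXiv:2209.03442.
\end{thebibliography}

\end{document}
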